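\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{ass}{Theorem}[section]
\newtheorem{prop}[ass]{Proposition}
\newtheorem{lemma}[ass]{Lemma}
\newtheorem{claim}[ass]{Claim}
\newtheorem{corollary}[ass]{Corollary}
\newtheorem{definition}[ass]{Definition}

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The optimal constant and degree range for spanning copies of an orientation in a tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be an orientation on $n$ vertices in which the directed paths of length two outnumber the anti-directed ones by at least $\epsilon n$.
Yuster proved that if $H$ has bounded degree, then some regular tournament on $n$ vertices (balanced, if $n$ is even) contains at least $(1+\delta)n!/2^{e(H)}$ labeled copies of $H$.
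We show that the best factor which can be guaranteed in place of $1+\delta$ for maximum degree at most $\Delta\le n/10$ is $\exp(\epsilon-\Theta(\Delta\log n/n)+o(1))$.
Thus the optimal constant is $e^\epsilon$, it persists precisely when $\Delta=o(n/\log n)$, and Yuster's theorem breaks down at degree $\Theta(n/\log n)$.
Yuster also asked whether his constant $e^k$ for $k$-regular orientations can be improved. It cannot: for every $k\le c_0\log n$ we construct a $k$-regular orientation
whose maximum number of labeled copies in an $n$-vertex tournament is $(1+o(1))e^kn!/2^{kn}$.
\end{abstract}

\section{Introduction}

An {\em orientation} $H$ is a digraph obtained by directing the edges of a finite simple graph $\hat H$. We write $v(H)$, $e(H)$ and $\Delta(H)$ for the order, size and maximum degree of $\hat H$.
The {\em imbalance} of a vertex $v$ is $b_v=d^+(v)-d^-(v)$. An orientation is {\em balanced} if all imbalances lie in $\{0,\pm1\}$, and {\em $k$-regular} if all in-degrees and out-degrees equal $k$.
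For an $n$-vertex orientation $H$, let $T(H)$ be the largest number of labeled copies of $H$ in a tournament on $n$ vertices. Let $R(H)$ be the same maximum over balanced tournaments, which for odd $n$ are the regular ones.
Logarithms are natural unless a base is shown.

A uniformly random tournament gives $T(H)\ge n!/2^{e(H)}$, an argument going back to Szele \cite{szele}. The case studied most is the directed Hamilton cycle $C_n$.
Alon \cite{alon} showed that Szele's bound for it is correct up to a polynomial factor, which Friedgut and Kahn \cite{FK} reduced.
Adler, Alon and Ross \cite{AAR} improved the lower bound by a factor $e-o(1)$, and Wormald \cite{wormald} by a factor exceeding $2.855$.
Divoux and Wang \cite{DW} recently showed that the true factor is $\cosh 1/\cos 1+o(1)$.

Yuster \cite{yuster} found a general condition under which such a gain occurs. Let $\sigma(H)$ be the number of directed paths of length two in $H$ minus the number of anti-directed ones, so that
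\begin{equation}\label{e:sigma}
\sigma(H)=\frac12\sum_v\left(d^+(v)+d^-(v)-b_v^2\right)=e(H)-\frac12\sum_v b_v^2\;.
\end{equation}
An $n$-vertex orientation is {\em $(\epsilon,\Delta)$-consistent} if $\sigma(H)\ge\epsilon n$ and $\Delta(H)\le\Delta$. By (\ref{e:sigma}), this forces $\Delta\ge2\lceil\epsilon\rceil$. Define
$$
\rho(n,\epsilon,\Delta)=\min\left\{\frac{R(H)}{n!/2^{e(H)}}~:~H\mbox{ is $(\epsilon,\Delta)$-consistent and } v(H)=n\right\}.
$$
The main theorem of \cite{yuster} states that for fixed $\epsilon>0$ and fixed $\Delta$ there is $\delta=\delta(\epsilon,\Delta)>0$ with $\rho(n,\epsilon,\Delta)\ge1+\delta$ for all large $n$.
This leaves open the best value of $\delta$, and whether a bound on the degree is needed. Our main result answers both questions.

\begin{theorem}\label{t:main}
There is an absolute constant $c>0$ such that for every fixed $\epsilon>0$, uniformly over the integers $2\lceil\epsilon\rceil\le\Delta\le n/10$,
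$$
\exp\left(\epsilon-\frac{7\Delta\log n}{n}-o(1)\right)\le\rho(n,\epsilon,\Delta)\le\exp\left(\epsilon-\frac{c\Delta\log n}{n}+o(1)\right).
$$
Moreover, some $(\epsilon,2\lceil\epsilon\rceil)$-consistent orientation $H$ with $n$ vertices has $T(H)\le(e^\epsilon+o(1))n!/2^{e(H)}$.
\end{theorem}

As $\rho$ is non-increasing in $\Delta$, we obtain the following.

\begin{corollary}\label{c:main}
Fix $\epsilon>0$ and let $\Delta=\Delta(n)\ge2\lceil\epsilon\rceil$. Then $\rho(n,\epsilon,\Delta)\to e^\epsilon$ if and only if $\Delta=o(n/\log n)$.
If $\Delta\le\epsilon n/(8\log n)$ then $\rho\ge e^{\epsilon/8}-o(1)$, while if $\Delta\ge2\epsilon n/(c\log n)$ then $\rho\le e^{-\epsilon}+o(1)$.
\end{corollary}

A $k$-regular orientation has $\sigma(H)=kn$. For these, with $k$ fixed, Yuster proved $R(H)\ge(e^k-o(1))n!/2^{kn}$ and, in view of Wormald's result, raised the problem of improving the constant.
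We show that this is impossible for every $k$, even when all tournaments are allowed.

\begin{theorem}\label{t:reg}
There is an absolute constant $c_0>0$ such that for $1\le k\le c_0\log n$ there is a $k$-regular orientation $H$ with $n$ vertices for which both $T(H)$ and $R(H)$ equal $(1+o(1))e^kn!/2^{kn}$.
\end{theorem}

The lower bound in Theorem \ref{t:main} comes from a random balanced tournament. Wormald \cite{wormald} noted that this model yields the factor $e$ for $C_n$.
The probability that it contains a given digraph was estimated by Gao, McKay and Wang \cite{GMW} for small digraphs, and by Isaev, Iyer and McKay \cite{IIM} for Eulerian ones.
Our lower bound is a short deduction from the enumeration formula in \cite{IIM}.

The main work lies in the upper bounds, which we now outline. We construct a $k$-regular orientation $F$ on $2^{O(k)}$ vertices whose homomorphism density in every tournament is at most $2^{-e(F)}$,
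so $F$ is tournament anti-Sidorenko in the sense of Fox, Himwich, Mani and Zhou \cite{FHMZ}. We also determine the deficit to first order.
Then we embed disjoint copies of $F$ one at a time. When $r$ vertices remain, the next copy can gain a factor of about $1+kv(F)/r$, and multiplying these gains would give only a polynomial bound.
However, the full gain requires the remaining tournament to be almost regular. For all but a tiny fraction of the $r$-sets the gain is at most about $1+kv(F)/n$, and these factors multiply to $e^k$.
Finally, adding one large star to this construction, with $k$ of order $\log n$, produces the threshold $n/\log n$.

Section 2 constructs $F$ and collects the lemmas. Theorem \ref{t:main} is proved in Section 3, apart from the examples for integer $\epsilon$, which are supplied by the proof of Theorem \ref{t:reg} in Section 4.
Section 5 lists some open problems.

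\section{Lemmata}

Throughout, $k$ is a positive integer and implicit constants are absolute. The letter $K$ stands for $2^{Ck}$, where $C$ is a sufficiently large absolute constant which may differ between occurrences.
We write $J+J'$ for a disjoint union, $jF$ for $j$ disjoint copies of $F$, and $(r)_h=r(r-1)\cdots(r-h+1)$.

For an orientation $J$ and a tournament $G$ with $v(G)\ge v(J)$, let $Y(J,G)$ be $2^{e(J)}$ times the probability that a random injection $V(J)\to V(G)$ is an embedding.
Let $M(J)=2^{e(J)}T(J)/v(J)!$, which is the maximum of $Y(J,G)$ when $v(G)=v(J)$. If $X$ is a uniformly random set of $v(G)-v(J)$ vertices of $G$, then
\begin{equation}\label{e:split}
Y(J+J',G)=\E\left[Y(J,G-X)\,Y(J',G[X])\right].
\end{equation}
In particular, $Y(J+J',G)\le Y(J,G)M(J')$.

A {\em kernel} is an antisymmetric function $U:\Omega^2\to\{0,\pm1\}$ on a finite probability space $\Omega$. It acts on $L^2(\Omega)$ by $(Uf)(x)=\E_yU(x,y)f(y)$.
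We identify a tournament with the kernel on its vertex set, under the uniform measure, that equals $1$ on the edges. For independent points $x_v\in\Omega$, put
$$
Z(J,U)=\E\prod_{(u,v)\in E(J)}(1+U(x_u,x_v))\;,\qquad t(J,U)=\E\prod_{(u,v)\in E(J)}U(x_u,x_v)\;.
$$
We omit $U$ when it is clear. With $\psi(x)=1-(1-x^2)^k$, we associate with $U$ the quantities
$$
\lambda=\|U\|\;,\qquad d=U\one\;,\qquad \tau=-\tr U^6\;,\qquad D=\E_x\psi(d(x))+\tau/6\;,
$$
where $\|U\|$ is the operator norm. The nonzero singular values of $U$ come in equal pairs, their squares sum to at most $1$, and their sixth powers sum to $\tau$. Hence
$$
\|d\|^2\le\lambda^2\le1/2\;,\qquad \|d\|^2\le D\;,\qquad \lambda^6\le\tau\le6D\;,\qquad D\le\min\{2,2k\lambda\}\;.
$$
For a tournament on $r\ge2$ vertices the squares sum to $1-1/r$, so $\lambda\ge1/r$.

\begin{lemma}\label{l:count}
Let $J$ be an orientation with $h$ vertices and $\Delta(J)\le4k$.\\
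(i) If $\gamma=4^{4k}\lambda\le1/(16k)$, then $|Z(J)-Z(J-e)|\le\gamma Z(J-e)$ for every edge $e$.\\
(ii) If $G$ is a tournament on $r\ge2$ vertices with $\lambda\le1/(Kh^2)$, then $Y(J,G)=1+O(Kh^2\lambda)$.
\end{lemma}
\Proof
For (i) we use induction on $e(J)$. Let $e=(u,v)$ and fix all points except $x_u,x_v$. The other edges at $u$ and $v$ contribute a product $f(x_u)g(x_v)$ with $0\le f,g\le2^{4k-1}$.
Thus $|Z(J)-Z(J-e)|\le4^{4k-1}\lambda Z(J-u-v)$. By induction, $Z(J-e)\ge(1-\gamma)^{8k}Z(J-u-v)\ge Z(J-u-v)/2$.

For (ii), part (i) shows that $Z=1+O(Kh\lambda)$ for every subgraph of $J$. The maps with $x_u=x_v$ contribute at most $2^{4k}Z(J-v)/r$ to $Z(J)$, and $(r)_h/r^h=1-O(h^2/r)$.
Since $1/r\le\lambda$, the result follows.
\qed

\begin{definition}(hexagonal orientation)
A $k$-regular orientation is {\em hexagonal} if it has a spanning family of vertex-disjoint directed $6$-cycles, called its {\em hexagons}, and its underlying graph has no other cycle of length at most $40$.
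\end{definition}

The next lemma is in the spirit of Lov\'asz's local version of Sidorenko's conjecture \cite{lovasz}. It is essential that its range does not depend on the order of $F$.

\begin{lemma}\label{l:local}
If $F$ is hexagonal with $N$ vertices and $\lambda\le1/K$, then $\log Z(F)=-ND(1+O(K\lambda))$.
\end{lemma}
\Proof
We identify subgraphs with their edge sets. Call $A\subseteq F$ {\em small} if it is nonempty, connected, and has no matching of size $20$. All cycles of a small subgraph are hexagons.

We first estimate $t(A)$ for small $A$. For $v\in V(A)$, let $f_{A,v}(x)$ be the expectation defining $t(A)$, conditioned on $x_v=x$.
Suppose that $v$ lies on a hexagon of $A$. Then $f_{A,v}$ is the diagonal of the integral kernel of $g_0Ug_1U\cdots g_5U$, where the functions $g_i$ account for the pieces attached to the hexagon and satisfy $|g_i|\le1$.
Rows and columns of $U$ have norm at most $1$, so $\|f_{A,v}\|_\infty\le\lambda^4$. H\"older's inequality for Schatten norms gives $\|f_{A,v}\|_1\le\tau$. Hence $\|f_{A,v}\|\le\lambda^2\sqrt{6D}$.
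If $v$ lies on no hexagon of $A$, take a bridge $vw$ and let $A'$ be the part beyond it. Then $|f_{A,v}|\le|Uf_{A',w}|$, and the latter is $|d|$ if $A'$ has no edges.
By induction, $\|f_{A,v}\|\le\sqrt{6D}$ in all cases.

There are now five possibilities.
\begin{itemize}
\item A single edge has $t(A)=0$.
\item A star with at least two edges has $|t(A)|\le\|d\|^2\le D$. The sum of $t(A)$ over such stars with a given center is $\E[(1+d)^k(1-d)^k]-1=-\E\psi(d)$.
\item A hexagon has $t(A)=-\tau$.
\item If $A$ has a bridge with edges on both sides, then $|t(A)|\le6\lambda D$.
\item Otherwise $A$ is a hexagon with pendant edges. If $e$ is one of them, attached at $v$, then $|t(A)|=|\langle d,f_{A-e,v}\rangle|\le6\lambda D$.
\end{itemize}

Order the edges of $F$ as $e_1,\ldots,e_{kN}$ and let $J_i=\{e_1,\ldots,e_i\}$. At most $K$ connected subgraphs containing $e_i$ have matching number at most $20$.
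Indeed, each has a vertex cover of at most $40$ vertices, all within distance $41$ of $e_i$, and given the cover there are at most $2^{80k}$ choices for the edges.

For disjoint edge sets $A,B$, let $Z(A;B)=\E\prod_AU\prod_B(1+U)$. Start from $Z(J_i)-Z(J_{i-1})=Z(\{e_i\};J_{i-1})$.
As long as $A$ is small and some edge of $B$ meets $V(A)$, take the first such edge $e$ and substitute
$$
Z(A;B)=Z(A;B-e)+Z(A\cup\{e\};B-e)\;.
$$
At the end, no set $A$ occurs twice, and there are two kinds of terms. First, each small $A$ with $e_i\in A\subseteq J_i$ occurs with $B$ consisting of the edges of $J_{i-1}$ that avoid $V(A)$.
Only $O(k^2)$ edges are omitted, so by Lemma \ref{l:count} this term is $t(A)Z(B)=t(A)(1+O(K\lambda))Z(J_{i-1})$.

In the other terms $A$ has matching number $20$. The $40$ vertices of a maximum matching of $A$ induce a subgraph of $\hat F$ whose cycles are vertex-disjoint, so this subgraph is outerplanar.
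After contracting the matching it is still outerplanar, hence $3$-colorable. Therefore seven edges of $A$ form an induced matching in $\hat F$.
Once all other points are fixed, the expectation over their $14$ endpoints splits into seven factors, each at most $4^{2k}\lambda$ in absolute value.
If $B'$ consists of the edges of $B$ avoiding these endpoints, then $|Z(A;B)|\le K\lambda^7Z(B')\le K\lambda DZ(J_{i-1})$.

Thus $Z(J_i)/Z(J_{i-1})=1+\sum_At(A)+O(K\lambda D)$, where the sum is over small $A$ with $e_i\in A\subseteq J_i$. This sum is $O(KD)$, and $D^2\le2k\lambda D$.
Taking logarithms and summing over $i$ counts every small subgraph once, and gives
$\log Z(F)=-N\E\psi(d)-N\tau/6+O(NK\lambda D)$.
\qed

\medskip
Fix $\eta=2^{-Ck}$, with $C$ absolute, so that $\lambda\le\eta$ implies the conclusion of Lemma \ref{l:local} and also $Z(F)\le e^{-ND/2}$. Kernels with $\lambda\ge\eta$ will be handled by a random construction.
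That $C_6$ is anti-Sidorenko is known \cite{GKLV}, and we need a quantitative form. Put $a=\|d\|^2\le1/2$. Directed paths of odd length have $t=0$, and $\|Ud\|^2\le a/2$, so
\begin{equation}\label{e:c6}
Z(C_6)=1-6a+3a^2+6\|Ud\|^2-\tau\le1-\lambda^6\;.
\end{equation}

\begin{lemma}\label{l:random}
Let $q=(2k)^{41}$ and let $h>5q$ be a multiple of $6$. There is a random hexagonal orientation $P$ on $[h]$ such that, for every kernel $U$,
$$
\E Z(P,U)\le(e^4h^{2q+2})^k\,Z(C_6,U)^{h/6}\;.
$$
\end{lemma}
\Proof
Fix the hexagons. For each of $k-1$ permutations $\pi$ in turn, we add all edges $(v,\pi(v))$, requiring that no new cycle of length at most $40$ appears. Loops and double edges count as cycles.
We claim that each permutation has at least $h!/h^{2q}$ admissible choices. Let $a_j$ count the admissible injections $\pi:[j]\to[h]$.
At most $q$ vertices lie within distance $40$ of a given vertex, so $a_{j+1}\ge(h-j-q)a_j$ and $a_{h-q}\ge(h-q)!$.

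For $j\ge h-q$ we use the switching of Erd\H{o}s and Sachs \cite{ES}. Let $u=j+1$ and let $v$ be an unused value.
As $j>4q$, there is $w\le j$ such that $w$ and $w'=\pi(w)$ are both at distance more than $40$ from $u$ and from $v$. Replace $(w,w')$ by $(u,w')$ and $(w,v)$.
By the distance condition, a new short cycle would use both new edges and a path from $w$ to $w'$. That path would have formed a short cycle with $(w,w')$, which is impossible.
The old injection is determined by the new one and $w$, so $a_{j+1}\ge a_j/h$. This proves the claim. Let $P$ come from a uniformly random admissible sequence of permutations.

Given $x_1,\ldots,x_h\in\Omega$, the matrix $W=(1+U(x_u,x_v))$ has entries in $[0,2]$ with sum $h^2$. Let $W'$ be a $0/1$ matrix with independent entries and mean $W/2$, and let $r_i$ be its row sums.
Br\'egman's inequality \cite{bregman}, used for tournaments in \cite{alon}, states that $\per W'\le\prod_i(r_i!)^{1/r_i}$. By Stirling's formula each factor is at most $(r_i+2+\log h)/e$.
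The rows are independent, so the inequality of arithmetic and geometric means gives
$$
\per W=2^h\,\E\per W'\le\left(\frac{h+4+2\log h}{e}\right)^h\le e^4h^2h!\;.
$$
For fixed $x_1,\ldots,x_h$, the edges of $P$ outside the hexagons therefore contribute on average a factor of at most $(h^{2q}\per W/h!)^{k-1}\le(e^4h^{2q+2})^k$. Now average over the points.
\qed

\medskip
We need one orientation that works for all kernels. In \cite{FHMZ} an averaged bound is exploited by taking the disjoint union of all members of a family.
Our family is too large for this, so we sample from it.

\begin{lemma}\label{l:F}
There is a hexagonal orientation $F$ with at most $K$ vertices such that $Z(F,U)\le1/2$ for every kernel with $\lambda\ge\eta$.
\end{lemma}
\Proof
Let $\xi=\eta^6/10^4$ and $\theta=\xi/(8k)$. Choose $h\le K$ as in Lemma \ref{l:random} with $(e^4h^{2q+2})^k\le e^{\xi h}$ and $\xi\theta h\ge2$.
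Put $\Lambda=4^k/\xi$, $m=\lceil100\Lambda h^2\rceil$ and $\ell=2m^2$. Give the set $[m]\cup\{*\}$ the measure with mass $\xi$ at $*$ and equal masses elsewhere.
Let ${\cal N}$ be the set of kernels $U'$ on this space that vanish at pairs containing $*$ and have $Z(C_6,U')\le1-\eta^6/2$. Clearly $|{\cal N}|\le3^{m^2}$.

Take independent samples $P_1,\ldots,P_\ell$ from Lemma \ref{l:random}. For $U'\in{\cal N}$ we have $\E Z(P_i,U')\le e^{-5\xi h}$, so $Z(P_i,U')\ge e^{-4\xi h}$ has probability at most $e^{-\xi h}$.
This happens for at least $\theta\ell$ indices with probability at most $2^\ell e^{-\xi h\theta\ell}\le e^{-\ell}<3^{-m^2}$. So we may fix the $P_i$ such that
\begin{equation}\label{e:net}
|\{i:Z(P_i,U')\ge e^{-4\xi h}\}|<\theta\ell\qquad\mbox{for all }U'\in{\cal N}\;.
\end{equation}
Let $F=P_1+\cdots+P_\ell$, which has $h\ell\le K$ vertices.

Let $U$ be a kernel on $\Omega$ with $\lambda\ge\eta$. Take independent points $y_1,\ldots,y_m\in\Omega$, and define $U'$ by $U'(i,j)=U(y_i,y_j)$ and by zero at $*$.
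By (\ref{e:c6}),
$$
\E Z(C_6,U')\le1-\eta^6+64(6\xi+15/m)\le1-0.9\eta^6\;.
$$
Changing one $y_i$ changes $Z(C_6,U')$ by at most $384/m$, and $m\ge\xi^{-2}$. By the bounded differences inequality, $U'\in{\cal N}$ with probability at least $3/4$.

Call $P_i$ {\em heavy} if $Z(P_i,U)\ge e^{-\xi h}$, and consider a heavy $P_i$. For $x\in\Omega^h$, let $w(x)$ be the expected value of $\prod_{(u,v)\in E(P_i)}(1+U(x_u,x_v))$
after each coordinate is independently replaced by $*$ with probability $\xi$, where $U$ is zero at $*$. Then $\E w\ge(1-\xi)^hZ(P_i,U)\ge e^{-3\xi h}$.
If $w_0$ is the value obtained by forcing one given coordinate to be $*$, then $\xi w_0\le w\le4^kw_0$. So changing one coordinate changes $w$ by a factor of at most $\Lambda$.

Let $V$ be the average of $w(y_{\phi(1)},\ldots,y_{\phi(h)})$ over the injections $\phi:[h]\to[m]$, so $\E V=\E w$.
If the images of two injections share $j$ elements, then resampling the shared points in one of the two terms shows that their expected product is at most $\Lambda^j(\E w)^2$. Hence
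$$
\frac{\E V^2}{(\E w)^2}\le\E\Lambda^j\le\sum_s\binom hs\left(\frac{\Lambda h}{m}\right)^s\le e^{0.01}\;.
$$
By Chebyshev's inequality, $V\ge\E w/2$ with probability at least $3/4$. Now $Z(P_i,U')$ is the same average over all maps $\phi$, at least half of which are injective.
Thus, with probability at least $1/2$, both $U'\in{\cal N}$ and $Z(P_i,U')\ge e^{-3\xi h}/4\ge e^{-4\xi h}$.

By (\ref{e:net}), at most $2\theta\ell$ of the $P_i$ are heavy. Therefore $Z(F,U)\le2^{2\theta\ell kh}e^{-\xi h\ell/2}\le e^{-\xi h\ell/4}\le1/2$.
\qed

\medskip
From now on $F$ is the orientation of Lemma \ref{l:F}, and $N=v(F)\le K$.

\begin{lemma}\label{l:inj}
Let $G$ be a tournament on $r$ vertices.\\
(i) If $r\ge N^2$, then $Y(F,G)\le1-D/4+N^2/r$.\\
(ii) If $r\ge K$, then $Y(F,G)\le\max\{1,\,1+N(k/r-D)+Kr^{-7/6}\}$.
\end{lemma}
\Proof
Lemmas \ref{l:local} and \ref{l:F} give $Z(F)\le\max\{e^{-D},1/2\}\le1-D/4$. Also $Z(F)\ge pY(F,G)$, where $p=(r)_N/r^N\ge1-N^2/(2r)$. This proves (i).

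In (ii) we may thus assume that $D\le4N^2/r$. Then $\lambda\le Kr^{-1/6}$, and Lemma \ref{l:local} gives $Z(F)=1-ND+O(Kr^{-7/6})$.
Let $Y_{uv}$ be the mean of the product defining $Z(F)$ over the maps whose only coincidence is $x_u=x_v$. Since this product is nonnegative,
$$
Y(F,G)\le\frac{Z(F)}p-\frac1{r-N+1}\sum_{\{u,v\}}Y_{uv}\;.
$$
As $\hat F$ has girth $6$, two vertices are joined by at most one path of length at most two. If $u,v$ are the ends of a directed path of length two, then $Y_{uv}=0$.
If they are the ends of an anti-directed one, then identifying them doubles an edge. Off the diagonal $(1+U)^2=2(1+U)$, so $Y_{uv}=2+O(K\lambda)$ by Lemma \ref{l:count}(ii).
For all other pairs $Y_{uv}=1+O(K\lambda)$, as a loop contributes the factor $1$.
Hence $\sum Y_{uv}=\binom N2-\sigma(F)+O(K\lambda)$. It remains to substitute $\sigma(F)=kN$ and $1/p=1+\binom N2/r+O(K/r^2)$.
\qed

\medskip
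By (\ref{e:split}) and part (i), $M(jF)\le(1+N/j)M((j-1)F)$ for $j\ge N$. For smaller $j$ the same holds with the trivial factor $2^{kN}$. We obtain the crude bound
\begin{equation}\label{e:crude}
M(jF)\le\exp(K\log n)\qquad\mbox{for } j\le n,~n\ge2\;.
\end{equation}
The next lemma replaces $k/r$ by $k/n$ for almost every subtournament.

\begin{lemma}\label{l:sample}
Let $G$ be a tournament on $n$ vertices, let $K\le r\le n$, and let $X$ be a uniformly random $r$-subset of $V(G)$.\\
(i) If $\tau(G)\ge n^{-1/3}$ and $r\ge n^{0.99}$, then $\Pr[Y(F,G[X])>1-n^{-1/3}/50]\le\exp(-n^{0.3})$.\\
(ii) For every $G$, $\Pr[Y(F,G[X])>1+kN/n+Kr^{-1.01}]\le\exp(-r^{0.03})$.
\end{lemma}
\Proof
Since $\tau=-t(C_6)$, we have $\E\tau(G[X])=\tau(G)+O(1/r)$, and exchanging one vertex of $X$ changes $\tau(G[X])$ by $O(1/r)$.
In the setting of (i), Azuma's inequality shows that $\tau(G[X])\ge n^{-1/3}/2$ except with probability $\exp(-\Omega(rn^{-2/3}))$. Now (i) follows from Lemma \ref{l:inj}(i).

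In (ii) we may assume that $n\le r^{1.01}$. Otherwise, first pass to a random subtournament of order $n'=\lfloor r^{1.01}\rfloor$ and note that $kN/n'\le Kr^{-1.01}$.
By (i) we may also assume that $\tau(G)<n^{-1/3}$, so $\lambda\le n^{-1/18}$. We shall bound $D(G[X])$ from below.

In the rest of this proof, vectors and matrices carry the unnormalized Euclidean norms. Let $S_{xy}=U(x,y)-d(x)$.
This is the matrix $(U(x,y))$ times the projection onto $\one^\perp$, so $S\one=0$ and $\|S\|\le n^{17/18}$.
Let $a_x=rd(x)$ if $|d(x)|\le n^{-0.3}$, and $a_x=0$ otherwise. For any set $X$ of vertices define
$$
z(X)=a+S\one_X\;,\qquad f(X)=\Big(\sum_{x\in X}z_x(X)^2\Big)^{1/2}\;.
$$
Call $X$ {\em tame} if $|X|=r$ and $\|S\one_X\|_\infty\le n^{0.6}$. For tame $X$, the imbalance of $x$ in $G[X]$ is $rd(x)+(S\one_X)_x$.
As $rn^{-0.3}\ge2n^{0.6}$, its absolute value is at least $|z_x(X)|$. Also $|z_x(X)|\le2rn^{-0.3}$ for all vertices $x$. Since $\psi(y)\ge ky^2-k^2y^4$, every tame $X$ satisfies
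\begin{equation}\label{e:tame}
D(G[X])\ge kf(X)^2/r^3-16k^2n^{-1.2}\;.
\end{equation}

For the moment, let $X$ contain each vertex independently with probability $p=r/n$, and put $\nu=(\E f^2)^{1/2}$.
We have $\sum_{y\ne x}S_{xy}^2\ge n-2-nd(x)^2$. Bounding the second moment of $z_x$ given $x\in X$ from below by its variance, we get
$$
\nu^2\ge p^2(1-p)\sum_x\left(n-2-nd(x)^2\right)\ge r^2\left(1-p-3n^{-1/9}\right).
$$
Let ${\cal A}$ be the family of tame sets with $f\le\nu-n^{0.96}$, and suppose it is nonempty. Given any $X$, write $f(X)=\langle u,z(X)\rangle$ with $u$ supported on $X$ and $\|u\|\le1$.
For $X'\in{\cal A}$ we have $f(X')\ge\sum_{x\in X'}u_xz_x(X')$, and so
$$
f(X)-f(X')\le\sum_{y\in X\triangle X'}\alpha_y\;,\qquad\mbox{where }\alpha_y=|(S^\top u)_y|+2n^{0.7}|u_y|\;.
$$
Here $\|\alpha\|\le3n^{17/18}$. Thus $f(X)\le\nu-n^{0.96}+3n^{17/18}g(X)$, where $g(X)=\sup_{\alpha\ge0,\|\alpha\|\le1}\min_{X'\in{\cal A}}\sum_{y\in X\triangle X'}\alpha_y$ is the convex distance to ${\cal A}$.
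Taking $L^2$ norms yields $n^{0.96}\le3n^{17/18}(\E g^2)^{1/2}$. Talagrand's inequality \cite{talagrand} states that $\E\exp(g^2/4)\le1/\Pr[{\cal A}]$. Hence $\Pr[{\cal A}]\le\exp(-n^{0.031}/36)$.

By Hoeffding's inequality, $\|S\one_X\|_\infty>n^{0.6}$ has probability at most $2n\exp(-n^{0.2}/2)$. Conditioning on $|X|=r$ multiplies probabilities by at most $n+1$.
So, except with probability $\exp(-r^{0.03})$, a uniform $r$-set is tame and has $f>\nu-n^{0.96}$. As $n^{0.96}\le r^{0.97}$, this gives $f^2/r^2\ge1-r/n-O(r^{-0.03})$.
By (\ref{e:tame}), $D(G[X])\ge k/r-k/n-Kr^{-1.03}$, and Lemma \ref{l:inj}(ii) completes the proof.
\qed

\medskip
Our last lemma is a special case of Theorem 1 and Lemma 2 of Isaev, Iyer and McKay \cite{IIM}, with their parameters $r_i$ written as $e^{2\theta_i}$.

\begin{lemma}\label{l:IIM}
Let $Q$ be a graph on $[n]$ whose complement has $o(n^2)$ edges and maximum degree at most $n/10$. Let $\beta$ be the imbalance vector of an orientation of $Q$. Suppose that
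$$
\Phi(\theta)=\sum_{ij\in E(Q)}\log\cosh(\theta_i-\theta_j)-\langle\beta,\theta\rangle
$$
has a critical point $\theta$ with $\max_{i,j}|\theta_i-\theta_j|=o(1)$. Then the number of orientations of $Q$ with imbalance vector $\beta$ is
$$
(1+o(1))\,(2/\pi)^{(n-1)/2}\,2^{e(Q)}\,e^{\Phi(\theta)-1/2}\,\kappa^{-1/2}\;,
$$
where $\kappa$ is the sum over the spanning trees of $Q$ of the product of the edge weights $\cosh^{-2}(\theta_i-\theta_j)$.
\end{lemma}

\section{Proof of Theorem \ref{t:main}}

The lower bound is contained in the following proposition, in which the $o(1)$ term depends only on $n$.

\begin{prop}\label{p:lower}
If $H$ has $n$ vertices, $\sigma(H)\ge0$ and $\Delta(H)\le\Delta\le n/10$, then
$$
R(H)\ge\exp\left(\frac{\sigma(H)}n-\frac{7\Delta\log n}n-o(1)\right)\frac{n!}{2^{e(H)}}\;.
$$
\end{prop}
\Proof
Let $V(H)=[n]$, $m=e(H)$, and let $b$ be the imbalance vector of $H$. Let $Q$ be the complement of $\hat H$. Take $s=0$ if $n$ is odd, and any $s\in\{\pm1\}^n$ with sum zero if $n$ is even.
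Tournaments on $[n]$ that contain $H$ and have imbalance vector $s$ correspond to orientations of $Q$ with imbalance vector $\beta=s-b$.

By Hakimi's theorem \cite{hakimi}, such an orientation exists if the $\beta_v$ sum to zero, have the parities of the degrees of $Q$, and satisfy $|\sum_{v\in X}\beta_v|\le e_Q(X,[n]\setminus X)$ for all $X$ with $|X|\le n/2$.
The first two conditions are clear, and the third holds as $(\Delta+1)|X|\le(n/2-\Delta)|X|$. So $R(H)\ge1$. This suffices when $m\ge2n\log n$, since then $e^{m/n}n!/2^m<1$.

Assume that $m<2n\log n$. By (\ref{e:sigma}), the Euclidean norms satisfy $\|b\|^2\le2m$ and $\|\beta\|^2\le5n\log n$.
On $\one^\perp$, the Laplacian $L$ of $Q$ has eigenvalues $n-\mu_i$, where the $\mu_i\in[0,2\Delta]$ are Laplacian eigenvalues of $\hat H$ and sum to $2m$.
On the ball of radius $10\sqrt{\log n/n}$ in $\one^\perp$ we have
$$
\Phi(\theta)=\tfrac12\theta^\top L\theta-\langle\beta,\theta\rangle+o(1)\ge\tfrac12(n-2\Delta)\|\theta\|^2-\|\beta\|\|\theta\|-o(1)\;.
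$$
This is positive on the boundary, while $\Phi(0)=0$. So the minimum is attained in the interior. It is a critical point, because $\Phi$ is invariant under adding multiples of $\one$.
There, $\Phi(\theta)\ge-\|\beta\|^2/(2n-4\Delta)-o(1)$. By the matrix-tree theorem, $\kappa\le\frac1n\prod_i(n-\mu_i)\le n^{n-2}e^{-2m/n}$.

For $K_n$ and the vector $s$, a critical point is $\theta=\zeta s$ with $\tanh2\zeta=2/n$. There, $\Phi(\theta)=-\|s\|^2/(2n)+o(1)$ and $\kappa=(1+o(1))n^{n-2}$.
Applying Lemma \ref{l:IIM} twice, a random tournament with imbalance vector $s$ contains $H$ with probability at least
$$
2^{-m}\exp\left(\frac mn+\frac{\|s\|^2}{2n}-\frac{\|s-b\|^2}{2n}-\frac{7\Delta\log n}n-o(1)\right).
$$
Average over $s$, using Jensen's inequality and $\E\langle s,b\rangle=0$. The first three terms of the exponent average to $\sigma(H)/n$.
This bounds the probability that a uniformly random balanced tournament contains $H$. By symmetry it applies to all $n!$ labelings.
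\qed

\medskip
We turn to the upper bounds. Fix $c_0>0$ so small that $k\le2c_0\log n$ makes each of the finitely many quantities $K$ in this paper at most $n^{0.00001}$.

\begin{lemma}\label{l:many}
Let $k\le2c_0\log n$ and let $G$ be a tournament on $n$ vertices, with $n$ large.\\
(i) Let $J$ be an orientation, possibly with no vertices, with $M(J)\le\exp(\log^4n)$. If $v(J)+jN\le n-n^{0.01}$, then
$$
Y(J+jF,G)\le(1+o(1))\,e^{kjN/n}\left(Y(J,G)+n^{-2}\right).
$$
(ii) If $\tau(G)\ge n^{-1/3}$ and $n/2\le jN\le n$, then $Y(jF,G)\le\exp(-n^{0.2})$.
\end{lemma}
\Proof
Put $y_i=Y(J+iF,G)$ and $r_i=n-v(J)-iN$. By (\ref{e:split}), $y_{i+1}=\E[Y(J+iF,G-X)Y(F,G[X])]$ for a random $r_i$-set $X$.
The first factor has mean $y_i$, and the product is always at most $M(J)M(iF)2^{kN}$. Lemma \ref{l:sample}(ii) and (\ref{e:crude}) give
$$
y_{i+1}\le\left(1+\frac{kN}n+Kr_i^{-1.01}\right)y_i+\exp\left(\log^4n+K\log n-r_i^{0.03}\right).
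$$
As $r_i\ge n^{0.01}$, the last term is at most $n^{-3}$, and $\sum_iKr_i^{-1.01}=O(Kn^{-0.0001})=o(1)$. Iterating proves (i).

For (ii), take $J$ with no vertices. While $r_i>n/2$, Lemma \ref{l:sample}(i) similarly gives
$$
y_{i+1}\le(1-n^{-1/3}/50)y_i+\exp(K\log n-n^{0.3})\;.
$$
After $\lceil n/(2N)\rceil$ steps we reach $y_i\le\exp(-n^{0.3}/2)$. The remaining copies contribute a factor of at most $\exp(K\log n)$, by (\ref{e:split}) and (\ref{e:crude}).
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{t:main}.}
We begin with the last assertion. Let $k=\lceil\epsilon\rceil$. If $\epsilon=k$, it follows from Theorem \ref{t:reg}, which is proved in the next section.
If $\epsilon<k$, let $j=\lceil\epsilon n/(kN)\rceil$ and let $H$ be $jF$ together with $n-jN$ isolated vertices. Then $\sigma(H)=kjN\ge\epsilon n$, and $M(H)\le e^\epsilon+o(1)$ by Lemma \ref{l:many}(i).
This also proves the upper bound on $\rho$ when $\Delta\le n/\log^2n$.

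Now let $n/\log^2n<\Delta\le n/10$ and $\alpha=\Delta/n$. This time take $k=\lfloor c_0\log n\rfloor$ and $j=\lceil n/(2N)\rceil$.
Let $b$ be the largest integer of the same parity as $\Delta$ with $b^2\le2kjN+\Delta-2\epsilon n$. Then $b^2=(1+o(1))kn$, so $b=o(\Delta)$.
Let $J$ be the star with $\Delta$ edges whose center has imbalance $b$. Let $H$ be $J+jF$, completed to $n$ vertices by isolated ones. We have $\Delta(H)=\Delta$ and, by (\ref{e:sigma}),
$$
\epsilon n\le\sigma(H)=kjN+\frac{\Delta-b^2}2\le\epsilon n+o(n)\;.
$$
So $H$ is $(\epsilon,\Delta)$-consistent. Furthermore,
$$
M(J)\le2^\Delta\Big/\binom{\Delta}{(\Delta+b)/2}=\exp\left(O(b^2/\Delta+\log n)\right)\le\exp(\log^4n)\;.
$$

Let $G$ be a balanced tournament on $n$ vertices, and let $p_i(x)$ be the probability that $i$ independent uniform signs sum to $x$.
Given that the center of $J$ is mapped to a vertex of imbalance $s\in\{0,\pm1\}$, a random injection embeds $J$ with probability $2^{-\Delta}p_{n-1-\Delta}(s-b)/p_{n-1}(s)$.
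Since $b=O(\sqrt{n\log n})$, Stirling's formula gives
$$
Y(J,G)=(1+o(1))(1-\alpha)^{-1/2}\exp\left(-\frac{b^2}{2(1-\alpha)n}\right)\ge\frac1n\;.
$$
By Lemma \ref{l:many}(i),
\begin{align*}
\log Y(H,G)&\le\frac{kjN}n+\frac\alpha2+\alpha^2-(1+\alpha)\frac{b^2}{2n}+o(1)\\
&=\epsilon+\alpha^2-\frac{\alpha b^2}{2n}+o(1)\le\epsilon-\frac{c_0}3\,\alpha\log n+o(1)\;.
\end{align*}
The theorem follows with $c=c_0/3$.
\qed

\section{Regular orientations}

Lemma \ref{l:many}(i) leaves $n^{0.01}$ vertices uncovered. To cover them, we show that the number of ways to do so is nearly the same for most sets of remaining vertices.

\begin{lemma}\label{l:last}
Let $k\le2c_0\log n$. Suppose that $H=jF+J$ has $n$ vertices, where $J$ is $k$-regular and $n^{0.01}\le v(J)\le3n^{0.01}$. Then
$$
M(H)\le(1+o(1))e^k+o(1)M(jF)\;.
$$
\end{lemma}
\Proof
Put $r=v(J)$ and let $G$ be a tournament on $n$ vertices. If $\tau(G)\ge n^{-1/3}$, then $Y(H,G)\le2^{kr}Y(jF,G)=o(1)$ by Lemma \ref{l:many}(ii).
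So assume that $\tau(G)<n^{-1/3}$, and hence $\lambda\le n^{-1/18}$. By Lemma \ref{l:count}(ii), $Y(J',G)=1+o(1)$ uniformly over all orientations $J'$ with $r$ vertices and maximum degree at most $4k$.

Let $V=Y(J,G[X])$ for a random $r$-set $X$, so $\E V=1+o(1)$. Let $B$ be the antisymmetric matrix on $V(J)$ that is $1$ on edges and $0$ on non-adjacent pairs.
Write two bijections from $V(J)$ to $X$ as $\phi$ and $\phi\pi$. They cannot both be embeddings if $J$ and $\pi(J)$ contain opposite edges. Otherwise they are both embeddings exactly when $\phi$ embeds the orientation $J\cup\pi(J)$.
Each common edge contributes a factor $2$ to the normalization, so
$$
\E V^2=(1+o(1))\,\E_\pi\prod_{(u,v)\in E(J)}\left(1+B_{\pi(u)\pi(v)}\right)=(1+o(1))\sum_{A\subseteq E(J)}\E_\pi\prod_{(u,v)\in A}B_{\pi(u)\pi(v)}\;.
$$
If a component of $A$ is a single edge, then exchanging the images of its ends shows that the term of $A$ vanishes. Otherwise let $v_1,v_2,\ldots\ge3$ be the orders of the components.
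The term is then bounded in absolute value by the probability that $\pi$ maps all edges of $A$ to edges of $\hat J$. As $(r)_v\ge(r/e)^v$, this is at most $\prod_ir(2ek/r)^{v_i}$.

There are at most $r4^{kv}$ connected subgraphs of $J$ with $v$ vertices: choose a root, and then choose the edges at each vertex in breadth-first order. Hence the sum over $A$ is at most
$$
\exp\Big(\sum_{v\ge3}r^2(2ek4^k/r)^v\Big)\le\exp(K/r)=1+o(1)\;.
$$
It follows that $\E|V-1|=o(1)$. By (\ref{e:split}), $Y(H,G)\le Y(jF,G)+M(jF)\,\E|V-1|$, and $Y(jF,G)\le(1+o(1))e^k$ by Lemma \ref{l:many}(i).
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{t:reg}.}
Choose $j$ with $n^{0.01}\le n-jN<n^{0.01}+N$. Let $J$ be the $k$th power of the directed cycle on $n-jN$ vertices, and let $H=jF+J$.
Then $H$ is $k$-regular, and Proposition \ref{p:lower} gives $R(H)\ge(1-o(1))e^kn!/2^{kn}$. By Lemma \ref{l:last}, the matching upper bound on $T(H)$ will follow once we show that $M(jF)=O(e^k)$.

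Let $j_0=\lceil n^{0.01}/N\rceil$. Whenever $n/2\le iN\le n$, Lemma \ref{l:last} applies to $iF=(i-j_0)F+j_0F$, with $iN$ in place of $n$. For large $n$ it gives
$$
M(iF)\le2e^k+\tfrac12M((i-j_0)F)\;.
$$
Starting from $i=j$, we may iterate this at least $\sqrt n$ times. By (\ref{e:crude}), $M(jF)\le4e^k+2^{-\sqrt n}\exp(K\log n)\le5e^k$.
\qed

\section{Concluding remarks}

The range of $k$ in Theorem \ref{t:reg} is best possible up to the value of $c_0$. Indeed, every orientation has $T(H)\ge1$, whereas $e^kn!/2^{kn}=o(1)$ for $k\ge\log_2n$.

Our extremal orientations are disconnected. For $k=1$ this is unavoidable, since the only connected $1$-regular orientation is $C_n$, whose constant is $\cosh1/\cos1>e$ by \cite{DW}.
We have not decided whether $e^k$ remains optimal among connected $k$-regular orientations when $k\ge2$.

The example in Section 3 that gives the threshold $n/\log n$ uses the fact that the host is balanced. For $T(H)$, Theorem \ref{t:main} gives the optimal constant $e^\epsilon$ when $\Delta(H)=o(n/\log n)$, but it does not show that a degree condition is necessary.
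It remains open whether $\sigma(H)\ge\epsilon n$ alone implies $T(H)\ge(1+\delta)n!/2^{e(H)}$ for some $\delta=\delta(\epsilon)>0$ and all large $n$.

\end{document}
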